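\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{The Universal Force through Fourth Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadhich has proposed that Einstein gravity is the only long range force that
couples to everything. The exact versions of this idea are classifications of
the identically conserved tensors of a metric, which are known through third
differential order. We carry the classification to fourth order in four
dimensions, assuming neither a Lagrangian nor polynomiality. Every such tensor
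comes from a Lagrangian $f({\rm Riemann})+\alpha Y_3+\beta Y_4$, where $Y_3$
and $Y_4$ are two explicit invariants containing derivatives of the curvature.
This settles the fourth order case of Takens' problem for four dimensional
metrics, and four is the last order at which an action must exist. A massless
propagator does not single out Einstein's theory within this family, whereas a
Gauss constraint does.
\end{abstract}
\maketitle

In Ref.~\cite{dad} gravity is picked out from the basic forces by two
properties, and it is argued heuristically that the Bianchi identity then
leaves only Einstein's equation. To find out how much each property fixes, we
give them the following exact form. \\

(a) Universal Linkage. The force is carried by a Lorentzian metric on an
oriented four-manifold, and its source is the conserved stress tensor of all
matter: $E^{ab}[g]=T^{ab}$. The symmetric tensor $E$ is a smooth function of
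the metric and its derivatives up to some finite order, defined for all their
values. It commutes with orientation preserving local diffeomorphisms, and
$\nabla_aE^{ab}=0$ for every metric. We call such an $E$ a {\it universal
law}. \\

(b) Long Range. This contains two demands. The first, (b1), is that flat space
is a vacuum solution about which only the massless graviton propagates. The
second, (b2), is a Gauss law: in any coordinates $(t,x^i)$ with $dt$ timelike,
$E^{tt}$ contains no derivative of the metric involving $\partial_t$ twice or
more, so that the energy density constrains the initial data. \\

The substantial problem is to find all universal laws. At second order Lovelock
\cite{lov} showed that they are the combinations of $g^{ab}$ and the Einstein
tensor $G^{ab}$. At third order Anderson and Pohjanpelto \cite{ap} showed that
they are variational. Navarro and Navarro \cite{nn3} have recently proved that
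the only addition at that order is the variation of a cubic curvature invariant
found in \cite{lov69}, and the third order list is now known in every dimension
\cite{fnn}. Whether a universal law must have an action is the metric case of
Takens' problem \cite{tak,dp}. In \cite{nn} it is answered in the negative by
an example of order $19$ in four dimensions. Examples of order five are
announced there, and order four is posed as an open question. We answer that
question in four dimensions and give the full list of fourth order laws. \\

Define $E(L)$ by $\delta\int L\sqrt{-g}=\int E(L)^{ab}\delta g_{ab}\sqrt{-g}$.
Two special Lagrangians will appear. The first is
\begin{equation}
Y_3=G^{ab}\left(\nabla_aR_{cdef}\nabla_bR^{cdef}
-4\nabla_aR_{cd}\nabla_bR^{cd}+\nabla_aR\,\nabla_bR\right).
\end{equation}
For the second, let $[\cdots]$ denote a wedge product of total degree four
divided by the volume form. Given covectors $e_i,k_i$ and a vector $z$, put
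\[
F_i=e_i\wedge k_i,\qquad u_i=\iota_zF_i=(z\cdot e_i)k_i-(z\cdot k_i)e_i,\qquad
D_{ij}(p)=[p\,u_jF_i]-[p\,u_iF_j],
\]
and define a covector $\Psi$ by
\begin{equation}\label{psi}
z\cdot\Psi=[F_0F_1]\,D_{23}(k_0-k_1)+[F_2F_3]\,D_{01}(k_2-k_3).
\end{equation}
The square $\Psi_a\Psi^a$ is linear in each $F_i\otimes F_i$ and quadratic in
the explicit $k_i$. Replace each $F_{i\,ab}F_{i\,cd}$ by a factor $R_{abcd}$,
and each explicit $k_i$ by a covariant derivative acting on the $i$th factor,
symmetrizing repeated derivatives. The resulting scalar is $Y_4$. It is quartic
in the curvature and carries two derivatives.

\stat{Theorem}{The universal laws of order at most four are exactly the tensors
\begin{equation}\label{main}
E=E(f+\alpha Y_3+\beta Y_4),
\end{equation}
where $f$ is a smooth $SO(3,1)$ invariant function of the Riemann tensor and
$\alpha,\beta$ are constants. The constants are uniquely determined by $E$.}

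Section I grades a law by its behaviour at short wavelength. Section II proves
the theorem by removing one layer of this grading at a time. Section III shows
that the order cannot be raised and then imposes (b). The proof does not rely
on the lower order classifications. From classical invariant theory \cite{weyl}
we use the first fundamental theorems for $SL_n$ and $SO_n$, and this
consequence of the one for $SL_2$:
\begin{equation}\label{shear}
\text{a polynomial in $e,k$ unchanged by $e\to e+sk$ is a polynomial in $k$ and
$e\wedge k$.}
\end{equation}

\section{Weights and Vertices}

Throughout Sections I and II, $E$ is a universal law of order at most four. At
a point choose coordinates with $g=\eta$ and $\partial g=0$. Write
$E=\hat E(g_2,g_3,g_4)$, where $g_j$ is the array of $j$th derivatives of the
metric. Let $\partial_j(k,h)$ be differentiation with respect to $g_j$ in the
direction $h\otimes k^{\otimes j}$, where $h$ is symmetric and $k$ is a
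covector. These directions span the space of arrays $g_j$.

The first identity below is Lemma 9 of \cite{ap}. The rest of the lemma is a
fourth order counterpart of Lemma 4.2 of \cite{nn3}.

\stat{Lemma 1}{We have
\begin{equation}\label{two}
k_a\,\partial_4(k,h)\hat E^{ab}=0,\qquad k_ak_b\,\partial_3(k,h)\hat E^{ab}=0.
\end{equation}
Moreover $\hat E$ is a polynomial in $g_3,g_4$ with coefficients smooth in
$g_2$. If it has a term of degree $p$ in $g_4$ and $s$ in $g_3$, then $p\le3$,
$s$ is even, and $s<(4-p)(5-p)/2$.}

\pf In arbitrary coordinates
$D_aE^{ab}+\Gamma^a_{ac}E^{cb}+\Gamma^b_{ac}E^{ac}=0$, where $D_a$ is the total
derivative, and $[\partial_j,D_a]=k_a\partial_{j-1}$. Applying $\partial_5$
gives $k_a\partial_4E^{ab}=0$ identically. Applying $k_b\partial_4$, using this
identity and then setting $\partial g=0$, gives the second equation of
(\ref{two}).

Differentiate $\hat E$ along $g_4$ with covectors $k_1,\dots,k_p$, $p\le4$, and
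along $g_3$ with $s$ further covectors. By (\ref{two}) the result is a
quadratic form on covectors which has $k_1,\dots,k_p$ in its kernel and
vanishes on the other $s$. For generic covectors, the forms with this kernel
make up a space of dimension $(4-p)(5-p)/2$. Each further generic zero lowers
the dimension by one until it reaches zero. So the derivative vanishes when
$s\ge(4-p)(5-p)/2$, first for generic covectors and then, by continuity, for
all. This gives polynomiality and the bounds. Finally, $x\to-x$ preserves
orientation, reverses $g_3$ and fixes $g_2$, $g_4$ and $E$. Hence $s$ is even.
\fin

Give $g_j$ the {\it weight} $j-2$. The terms of $\hat E$ then have weights
$2p+s\in\{0,2,4,6,8\}$. Suppose all have weight at most $w$, and let
$\hat E_w$ be the part of weight $w$. For a symmetric field $h$ on Minkowski
space put $g_\epsilon(x)=\eta+\epsilon^2h(x/\epsilon)$. Then
\begin{equation}\label{lim}
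\cE[h](x):=\lim_{\epsilon\to0}\epsilon^wE[g_\epsilon](\epsilon x)
=\hat E_w(\partial^2h,\partial^3h,\partial^4h),
\end{equation}
with locally uniform convergence of all derivatives. Indeed, the value and
first derivatives of $h$ at $x$ can be removed by a quadratic change of the
rescaled coordinates. This change is $O(\epsilon^2)$ close to the identity, is
smooth in $(\epsilon,x)$, and alters the higher derivatives of $h$ by
$O(\epsilon^2)$. Passing to the limit in (a), we find that $\cE$ is Lorentz
covariant, is unchanged by $h_{ab}\to h_{ab}+\partial_{(a}\xi_{b)}$, and obeys
$\partial_a\cE^{ab}=0$. \\

Let $K$ be the vector space of algebraic curvature tensors. It is spanned by
the tensors $R_i=F_i\otimes F_i$, and the wave $-2e_i\otimes e_i\exp(k_i\cdot
x)$ has linearized curvature $R_i\exp(k_i\cdot x)$. For $\bar R\in K$ let
$\bar h$ be a homogeneous quadratic field with linearized curvature $\bar R$.
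Take the $m$th derivative of $\cE$ at $\bar h$ along the waves $i=1,\dots,m$,
evaluate at $x=0$, and contract with $-2e_0\otimes e_0$. We call the result the
{\it vertex} $M_m(\bar R)$. We put $k_0=-(k_1+\dots+k_m)$ and call the pairs
$(e_i,k_i)$, $0\le i\le m$, its {\it legs}. The following properties are
immediate.

\begin{itemize}
\item[(V1)] $M_m$ is a polynomial in $e_0,\dots,e_m,k_1,\dots,k_m$, quadratic
in each $e_i$ and symmetric in the legs $1,\dots,m$. Each monomial has degree
$2$, $3$ or $4$ in each of $k_1,\dots,k_m$, and total degree $2m+w$ in them.
\item[(V2)] $M_m$ is unchanged by $e_i\to e_i+sk_i$ for each $i$. For $i=0$
this expresses $\partial_a\cE^{ab}=0$.
\item[(V3)] The part of $M_{m+1}$ of degree two in $k_{m+1}$ is the derivative
of $M_m(\bar R)$ in the direction $R_{m+1}$.
\item[(V4)] $M_m$ is smooth and Lorentz equivariant in $\bar R$, and
$\hat E_w=0$ if all vertices vanish for all $\bar R$.
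\end{itemize}

Since vertices are polynomials, we may take $e_i,k_i$ complex when discussing
divisibility. The next lemma is a form of the invariant Poincar\'e lemma of
linearized gravity (compare \cite{bdgh}). In four dimensions it has a short
proof.

\stat{Lemma 2}{For $m\ge2$, $M_m$ is a multilinear form in $R_0,\dots,R_m$ with
coefficients polynomial in the $k_i$. In particular $M_m=0$ if $w=0$, and the
coefficients can be taken independent of the $k_i$ if $w=2$.}

\pf Let $S$ be the polynomial ring in the four components of $k$, and $A_j$ the
free $S$-module of polynomials in $e,k$ of degree $j$ in $e$. The operator
$k\cdot\partial/\partial e$ gives an exact sequence
\begin{equation}\label{seq}
0\to\cR\to A_2\to A_1\to\cC\to0 ,
\end{equation}
which defines $\cR$ and $\cC$. By (\ref{shear}), $\cR$ is generated by the
components of $F\otimes F$. By Hilbert's syzygy theorem $\cC$ has projective
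dimension at most four, so $\cR$ has projective dimension at most two.

On a tensor product $A\otimes B$ over $\mathbb R$ let $k$ act as
$k\otimes1+1\otimes k$. Filtering by the degree in $S$ shows that $S\otimes B$
is free on $1\otimes B$. Tensoring a free resolution then shows that the
projective dimension of $A\otimes B$ is at most that of either factor. For
$m\ge2$ and $B=\cR^{\otimes(m-1)}$, the module $\cC\otimes B$ therefore has
projective dimension at most two. Tensor (\ref{seq}) with $B$. The two middle
terms are free, so $N=\cR^{\otimes m}$ is projective. It remains so if $k$ acts
with the opposite sign, that is, as $k_0$.

By (V2) for $i\ge1$, $M_m$ lies in $N\otimes_SA_2$. By (V2) for $i=0$, it maps
to zero in $N\otimes_SA_1$. As $N$ is flat, $M_m\in N\otimes_S\cR$, which is
the first claim. The others follow because $R_0,\dots,R_m$ already contain
$2m+2$ momenta. \fin

\stat{Lemma 3}{Let $w>0$. Then $M_m$ is symmetric in all its $m+1$ legs if
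$m\le4$. If $w=2$, so is $M_5$.}

\pf Subtracting a multiple of $g^{ab}$, which does not change $\cE$, we may
suppose $E[\eta]=0$. For compactly supported $h$, conservation gives
$\int E^{ab}\partial_cg_{ab}\sqrt{-g}=0$ on $g_\epsilon$, because $\partial_cg$
is a Lie derivative of $g$. In the limit,
$\int\cE^{ab}[h]\partial_ch_{ab}=0$.

Let $u$ have compact support, and let $\chi$ be a cutoff equal to one near that
support. Subtract the identities for $h=\chi\bar h+u$ and $h=\chi\bar h$. Since
$\cE[\bar h]=0$, we get
$\int\cE^{ab}[\bar h+u]\,\partial_c(\bar h+u)_{ab}=0$. The field
$\partial_c\bar h$ is linear in $x$, hence of the form $\partial_{(a}\xi_{b)}$,
and it drops out on integrating by parts. Take the term of order $m+1$ in $u$,
polarize, and Fourier transform. This gives
\begin{equation}\label{wein}
\sum_{i=0}^mM^{(i)}k_i=0\qquad\text{whenever}\qquad\sum_{i=0}^mk_i=0,
\end{equation}
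where $M^{(i)}$ is $M_m$ with the legs $0$ and $i$ exchanged. If $m\le4$, then
$k_1,\dots,k_m$ are generically independent, and all the $M^{(i)}$ agree.

Now let $w=2$ and $m=5$, and fix generic momenta with zero sum. If
$\sum t_ik_i=0$, Lemma 2 shows that the substitution $k_i\to t_ik_i$ multiplies
every $M^{(i)}$ by $\prod_jt_j^2$. Hence $\sum t_iM^{(i)}k_i=0$ for all such
$t$ with nonzero entries, and by continuity for all such $t$. Any five of the
six momenta obey exactly one linear relation, and none of its coefficients is
zero. So any five of the $M^{(i)}$ agree. \fin

Equation (\ref{wein}) has the form of the relation from which Weinberg
\cite{wein} deduced the universality of the graviton coupling. The use of
translational conservation laws to obtain variationality at low polynomial
degree goes back to \cite{ap95}.

\section{Four Layers}
\subsection{Weights Six and Eight}

\stat{Lemma 4}{If $w\ge4$ and $\hat E_w\ne0$, then $w=4$ and $M_2(\bar R)\ne0$
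for some $\bar R$.}

\pf Let $m$ be least such that $M=M_m$ is not identically zero in $\bar R$. By
(V3), no monomial of $M$ has degree two in any $k_j$. Thus $M=\sum_Iq_I$, where
$I$ runs over the subsets of $\{1,\dots,m\}$ of size $p=w-m$, and $q_I$ has
degree four in $k_j$ for $j\in I$ and degree three in the other $s=m-p$
momenta. By Lemma 1, $(p,s)$ is one of
\[
(0,4),\ (0,6),\ (0,8),\ (1,2),\ (1,4),\ (3,0),\ (2,2),\ (2,0).
\]
We must exclude all but the last.

Regard $q_I$ as a symmetric bilinear form in $e_0$. By (\ref{two}), $k_j$ lies
in its kernel for $j\in I$, and $q_I(k_j,k_j)=0$ for every $j\ge1$. Separating
degrees in (V2) for $i=0$ gives
\begin{equation}\label{star}
\sum_{j\in J}q_{J\setminus j}(k_j,\cdot)=0\qquad\text{for }|J|=p+1 .
\end{equation}

If $p=0$, (\ref{star}) puts every $k_j$ in the kernel of $M$. If $p=1$, it
shows that $q_i(k_j,k_l)$ is antisymmetric in $i,j$. This array is also
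symmetric in $j,l$, so it is zero. In both cases $M$ vanishes whenever $e_0$
lies in the span of the momenta. For $m\ge4$ this forces $M=0$.

In the case $(1,2)$ it shows that $[e_0k_1k_2k_3]$ divides $M$. By Lemma 3, so
does $\prod_{i=0}^3[e_ik_1k_2k_3]$. This product has degree $12$ in the momenta
while $M$ has degree $10$, so $M=0$. In the case $(3,0)$ all three momenta lie
in the kernel, so $[e_0k_1k_2k_3]^2$ divides $M$. The square of the same
product, of degree $24$, then divides $M$, which has degree $12$. Again $M=0$.

In the case $(2,2)$ the form $q_{12}$ vanishes on the span of $k_1,k_2,k_3$ and
on the span of $k_1,k_2,k_4$. Hence
\begin{equation}\label{q12}
q_{12}=[e_0k_1k_2k_3][e_0k_1k_2k_4]\;b(R_1,R_2,R_3,R_4).
\end{equation}
The quotient $b$ is quadratic in each $k_j$, so by (V2) and (\ref{shear}) it is
multilinear in the $R_j$, as written. The other $q_I$ are obtained by permuting
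legs. Thus $M$ vanishes whenever $e_0$ and all the momenta lie in one
hyperplane. By Lemma 3 the same holds with $e_1$ in place of $e_0$. This
condition survives separate rescalings of $k_1,\dots,k_4$, so $q_{12}$ itself
vanishes under it.

Take four generic two-planes $P_1,\dots,P_4$ of covectors and a generic
hyperplane $\Pi\supset P_1$. Let $e_j,k_j$ be a basis of $P_j$ with
$k_j\in\Pi$, taking $k_1$ generic in $P_1$, and let $e_0\notin\Pi$. Then
$q_{12}=0$, while both brackets in (\ref{q12}) are nonzero. Up to scale $R_j$
depends only on $P_j$. So $b$ vanishes generically, and $M=0$. \fin

Thus a universal law of order four has no terms of weight six or eight.

\subsection{Weight Four}

Let $w=4$. For fixed $k_1,k_2$ define a symmetric bilinear form on symmetric
tensors by $\la e^2,e'^2\ra=[e\,e'k_1k_2]^2$, where $e^2=e\otimes e$.
Equivalently $\la e^2,X\ra=X(n,n)$, where $n$ is the vector
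$[e\,k_1k_2\,\cdot\,]$. With $h_i=e_i^2$, put
\begin{equation}
W_X=\la h_0,h_1\ra\la h_2,X\ra+\la h_1,h_2\ra\la h_0,X\ra
+\la h_2,h_0\ra\la h_1,X\ra .
\end{equation}

\stat{Lemma 5}{There are constants $a,b$ such that $M_2(\bar R)=W_X$ with
$X=a\,\eta+b\,{\rm Ric}(\bar R)$.}

\pf {\it Step 1: the form of $M_2$.} By (V1), $M_2$ has degree four in each of
$k_1,k_2$, so it is unchanged by $(k_1,k_2)\to(tk_1,t^{-1}k_2)$. By Lemma 3 the
same holds for the pairs $(k_0,k_1)$ and $(k_0,k_2)$. The generators of these
three scalings span the Lie algebra of $SL_2$ acting on $(k_1,k_2)$. Hence
$M_2$ depends on the momenta only as a quartic in $k_1\wedge k_2$. Permuting
legs changes this bivector at most by a sign. So at fixed momenta $M_2$ is a
symmetric trilinear form in $h_0,h_1,h_2$.

By (\ref{two}) this form is defined on ${\rm Sym}^2Q$, where $Q$ is the two
dimensional space of covectors modulo $k_1,k_2$. On ${\rm Sym}^2Q$ the form
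$\la\,,\ra$ is nondegenerate, and its complex null vectors are the squares
$e^2$. Now $M_2(e^2,e^2,e^2)$ has degree six in $e$ and four in $k_1$, and is
unchanged by $e\to e+sk_1$. By (\ref{shear}) it is zero. The irreducible
polynomial $\la h,h\ra$ therefore divides $M_2(h,h,h)$, with a quotient
$\ell(h)$ linear in $h$.

The polynomial $\ell(e^2)$ is quadratic in each of $e,k_1,k_2$ and is unchanged
by $e\to e+sk_1$ and $e\to e+sk_2$. By (\ref{shear}) it is invariant under
$SL_2$ acting on $(e,k_1)$ and on $(e,k_2)$, and hence under $SL_3$. So it is a
quadratic form in $e\wedge k_1\wedge k_2$, that is, $\ell(h)=3\la h,X\ra$ for a
unique $X$. Polarizing gives $M_2=W_X$. By (V4), $X$ is a smooth equivariant
function of $\bar R$.

{\it Step 2: the first derivative of $X$.} In $M_3$ put $k_1=sv$ and $k_3=tv$.
By (V1), the part of degree six in $v$ is
\[
s^2t^2(c_1s^2+c_2st+c_3t^2).
\]
By Lemma 3 we may treat leg $1$ as the output leg. Then (V1) shows that $M_3$
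has degree at most four in $\tau$ under $(s,t)\to(s+\tau,t-\tau)$, which fixes
$k_0$ and $k_2$. So the quadratic factor is a multiple of $(s+t)^2$, and
$c_1=c_3$.

Let $X'_e$ be the derivative of $X$ in the direction $(e\wedge v)^{\otimes2}$.
By (V3), the equation $c_1=c_3$ reads
\[
W_{X'_{e_3}}(h_0,h_1,h_2)=W_{X'_{e_1}}(h_0,h_3,h_2),
\]
with both sides taken at the momenta $v,k_2$. Put $e_2=e_0$, so that
$\la h_0,h_2\ra=0$. With $n=[e_0\,v\,k_2\,\cdot\,]$ we obtain
\[
(n\cdot e_1)^2X'_{e_3}(n,n)=(n\cdot e_3)^2X'_{e_1}(n,n).
\]
Here $n$ is an arbitrary vector annihilating $v$. If $v,e_1,e_3$ are
independent, the two squares are coprime polynomials on that hyperplane. Hence
there is a function $\lambda(\bar R,v)$, independent of $e$, such that
\begin{equation}\label{lam}
X'_e(n,n)=\lambda(\bar R,v)\,(n\cdot e)^2\qquad\text{whenever }n\cdot v=0 .
\end{equation}

{\it Step 3: the second derivative of $X$.} Let $e,v,e',v'$ be independent. Let
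$Z$ be the second derivative of $X$ in the directions $(e\wedge v)^{\otimes2}$
and $(e'\wedge v')^{\otimes2}$. Differentiating (\ref{lam}) gives
$Z(n,n)=\lambda'(n\cdot e)^2$ for $n\cdot v=0$, with $\lambda'$ independent of
$n$. In the same way $Z(n,n)=0$ when $n\cdot v'=n\cdot e'=0$. Choosing $n\ne0$
to annihilate $v,v',e'$ gives $\lambda'=0$.

So $Z$ vanishes on the hyperplane $n\cdot v=0$. The four covectors play the
same role, so $Z$ vanishes on four distinct hyperplanes, and $Z=0$. Thus $X$ is
affine in $\bar R$. Equivariance leaves
$X=a\eta+b\,{\rm Ric}(\bar R)+c\,{\rm Scal}(\bar R)\eta$. Finally take $n$
annihilating generic $e$ and $v$ in (\ref{lam}). The right side and the Ricci
term vanish, while the coefficient of $c$ does not. Hence $c=0$. \fin

Both of the remaining possibilities occur.

\stat{Lemma 6}{$E(Y_3)$ and $E(Y_4)$ are universal laws of order four. Their
tensors $X$ are nonzero multiples of $\eta$ and of ${\rm Ric}(\bar R)$
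respectively.}

\pf Covariance and conservation hold for the variation of any invariant action.
For $\nu=3,4$, in our coordinates $E(Y_\nu)$ is a polynomial in
$g_2,g_3,\dots$. Each monomial contains $2\nu+2$ derivatives and at least
$\nu-1$ factors. Monomials with $\nu$ or more factors have weight at most two,
and hence order at most four. Those with $\nu-1$ factors have weight four and
form the leading term of the expansion about flat space. Up to a nonzero
constant, their vertex is obtained from $Y_\nu$ by replacing the curvatures by
$R_0,\dots,R_{\nu-1}$ and the derivatives by momenta, and symmetrizing over the
legs. We must show that, with $k_0$ eliminated, this vertex has degree at most
four in each remaining momentum.

For $Y_3$, the polarized Gauss--Bonnet expression in $R_1,R_2$ is a nonzero
multiple of $[F_1F_2]^2=\la h_1,h_2\ra$. The Einstein tensor of $R_0$ is a
nonzero multiple of ${*F_0}^{ac}\,{*F_0}^b{}_c$. Since
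$[F_0k_1\,\cdot\,]=-[F_0k_2\,\cdot\,]=[e_0k_1k_2\,\cdot\,]$, its contraction
with $k_1$ and $k_2$ is a nonzero multiple of $\la h_0,\eta\ra$. The vertex is
therefore a nonzero multiple of $W_\eta$, which has degree four in each of
$k_1,k_2$.

For $Y_4$, put $x_i=z\cdot k_i$. Contracting $z$ with
$p\wedge F_i\wedge F_j=0$ gives
\begin{equation}\label{sch}
[p\,u_jF_i]+[p\,u_iF_j]=(z\cdot p)[F_iF_j].
\end{equation}
In particular $D_{23}(k_2)=-x_2[F_2F_3]$ and $D_{23}(k_3)=x_3[F_2F_3]$. With
$q=k_2-k_3$ and $k_0-k_1=-2k_1-k_2-k_3$ we get
\[
D_{23}(k_0-k_1)=-2D_{23}(k_1)+(x_2-x_3)[F_2F_3],\qquad
D_{01}(q)=2[q\,u_1F_0]-(x_2-x_3)[F_0F_1].
\]
Thus (\ref{psi}) becomes
\[
z\cdot\Psi=-2[F_0F_1]D_{23}(k_1)+2[F_2F_3][q\,u_1F_0].
\]
Let $a_j=[e_0k_jF_1]$, $A=[k_1u_3F_2]$ and $B=[k_1u_2F_3]$. Then
$D_{23}(k_1)=A-B$, and $x_1[F_2F_3]=A+B$ by (\ref{sch}). Eliminating $k_0$
gives
\[
[F_0F_1]=-a_2-a_3,\qquad [q\,u_1F_0]=x_1(a_2-a_3)+2[e_0u_1k_2k_3].
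\]
The products $a_3A$ and $a_2B$ cancel, and we are left with
\begin{equation}\label{psi2}
\tfrac14\,z\cdot\Psi=[e_0k_2F_1][k_1u_3F_2]-[e_0k_3F_1][k_1u_2F_3]
+[e_0u_1k_2k_3][F_2F_3].
\end{equation}
The three terms have degrees $(2,2,1)$, $(2,1,2)$ and $(1,2,2)$ in
$(k_1,k_2,k_3)$. So $\Psi_a\Psi^a$ has degree at most four in each momentum.

By (\ref{psi}), $\Psi_a\Psi^a$ is invariant under the eight permutations that
preserve the pairing $\{01|23\}$. Its symmetrization is therefore a multiple of
its sum over cyclic permutations of the legs $1,2,3$, and obeys the same bound.
To find $X$, use (V3) and take the part of this sum of degree $(4,4,2)$. It
comes from squaring the $(2,2,1)$ term in each cyclic image of (\ref{psi2}).
Since $F_{3\,ca}F_3{}^c{}_b={\rm Ric}(R_3)_{ab}$, it equals
$16\,W_{{\rm Ric}(R_3)}$. \fin

By Lemmas 5 and 6 there is exactly one pair $\alpha,\beta$ for which the weight
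four vertex $M_2$ of $E-E(\alpha Y_3+\beta Y_4)$ vanishes identically. By Lemma
4 this difference has weight at most two.

\subsection{Weight Two}

If $f$ is a smooth invariant function on $K$, then $E(f)$ is a double
divergence of $\partial f/\partial R_{abcd}$ plus terms of second order. So it
is a universal law of order at most four and weight at most two. Its vertices
for $w=2$ are
\begin{equation}\label{fv}
M_m(\bar R)=f^{(m+1)}(\bar R)(R_0,\dots,R_m),\qquad m\ge1 .
\end{equation}

\stat{Lemma 7}{If $E$ has weight at most two, there is a smooth invariant $f$
such that $E-E(f)$ has weight zero.}

\pf By Lemmas 2 and 3, for $2\le m\le5$ and each $\bar R$ we can write
$M_m(\bar R)=f_{m+1}(\bar R)(R_0,\dots,R_m)$, where $f_{m+1}(\bar R)$ is a
multilinear form on $K$ which we may take symmetric.

The form $f_5$ is unique. Indeed, five generic covectors can be rescaled by
nonzero factors so that their sum is zero. A multilinear form in
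$R_0,\dots,R_4$ that vanishes when $\sum k_i=0$ therefore vanishes identically.
It follows from (V4) that $f_5$ is smooth and equivariant in $\bar R$. By (V3)
and uniqueness, its derivative is $f_6$, which is totally symmetric. By the
Poincar\'e lemma on $K$, $f_5$ is the fifth derivative of a smooth function
$f$, whose Taylor coefficients at $0$ up to degree four are still free.

Choose $f(0)=0$, $f'(0)=0$ and $f^{(j)}(0)=f_j(0)$ for $j=2,3,4$, with
invariant forms $f_j(0)$ obtained as follows. For $j=3,4$, the vertex
$M_{j-1}(0)$ is invariant and lies in the image of the equivariant evaluation
map on ${\rm Sym}^jK^*$. Finite dimensional representations of $SO(3,1)$ are
completely reducible, so it has an invariant preimage. For $j=2$, take $k=k_1$
timelike. By (V2), $M_1(0)$ depends only on the parts $e_i^\perp$ orthogonal to
$k$. By invariance and homogeneity it is $(k\cdot k)^2$ times a constant
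combination of $(e_0^\perp\cdot e_1^\perp)^2$ and
$|e_0^\perp|^2|e_1^\perp|^2$. So it is a combination of $(F_0\cdot F_1)^2$ and
$(F_0\cdot F_0)(F_1\cdot F_1)$, which defines $f_2(0)$.

These invariant data determine $f$, so $f$ is invariant. By (\ref{fv}), the
vertices of $E-E(f)$ satisfy $M_4\equiv0$ and $M_3(0)=M_2(0)=M_1(0)=0$. By
(V3), $M_3$ has zero derivative and so vanishes identically. The same then
follows for $M_2$ and for $M_1$. A term of weight two is linear in $g_4$ or
quadratic in $g_3$, and would appear in $M_1$ or $M_2$. Hence none is left.
\fin

\subsection{Weight Zero}

What remains depends only on $\bar R$. By Lemma 2 its vertex $M_2$ vanishes, so
it is affine in the curvature. By equivariance it is a combination of $R^{ab}$,
$Rg^{ab}$ and $g^{ab}$, and conservation reduces this to a combination of
$G^{ab}$ and $g^{ab}$. This is Lovelock's theorem. Both tensors are absorbed by
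adding a constant and a multiple of $R$ to $f$.

We have now written $E$ in the form (\ref{main}). Conversely, every such tensor
is a universal law of order at most four, by Lemma 6 and the remark before
Lemma 7. Since $E(f)$ has no part of weight four, $\alpha$ and $\beta$ are
fixed by $X$. This proves the theorem.

\section{Consequences and Predictions}

We first check that an action need not exist one order higher. The construction
below is that of Proposition 2.1 of \cite{nn}, where examples of order five are
announced without proof. We supply a choice of scalars and a proof in order to
show that the theorem is sharp.

\stat{Proposition 1}{There is a universal law of order five that is not the
variation of any local action.}

\pf Let $\phi_j$, $1\le j\le6$, be the trace of the $j$th power of the
curvature operator on two-forms. For compactly supported variations $h$ of the
metric, define $E$ by
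\[
\int E^{ab}h_{ab}\sqrt{-g}=\theta(h):=\int\phi_6\sum_{i=1}^5(-1)^{i-1}
(\delta_h\phi_i)\,d\phi_1\wedge\dots\widehat{d\phi_i}\dots\wedge d\phi_5 .
\]
This tensor is covariant. It has order at most five, since two derivatives are
moved onto expressions of order three. For $h=\mathcal L_\xi g$ the sum is
$\iota_\xi(d\phi_1\wedge\dots\wedge d\phi_5)=0$, so $E$ is conserved.

On the family $g+sh+th'$, Stokes' theorem applied to
$\phi_6\,d\phi_1\wedge\dots\wedge d\phi_5$ gives
\[
\delta_h\theta(h')-\delta_{h'}\theta(h)=\pm\int
\frac{\partial(\phi_1,\dots,\phi_6)}{\partial(s,t,x^0,\dots,x^3)}\,d^4x .
\]
An action would make this vanish. After integration by parts, the right side
pairs $h$ with a differential operator on $h'$. The fourth order symbol of that
operator is
$\pm\det(\sigma(k,h),\sigma(k,h'),\partial_0\phi,\dots,\partial_3\phi)$, where
$\sigma$ is the second order symbol of $\delta\phi$.

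Take a point with $g=\eta$ and $\partial g=0$ at which the curvature operator
is diagonal in the basis $dx^a\wedge dx^b$, with distinct entries
$\kappa_{ab}$. The differentials of the $\phi_j$ are related to those of the
six diagonal entries by an invertible matrix of Vandermonde type. The highest
derivatives of an off-diagonal component $g_{ab}$ enter these entries only
through the term $\pm\partial_a\partial_bg_{ab}$ in $\kappa_{ab}$ (no sum). So
the $24$ derivatives $\partial_c\kappa_{ab}$ can be prescribed freely. When all
$k_a\ne0$, so can the symbols $\pm k_ak_bh_{ab}$ and $\pm k_ak_bh'_{ab}$. The
determinant can therefore be made nonzero, and there is no action. By the
theorem the order is exactly five. \fin

We turn to property (b). Flat space solves the vacuum equations of (\ref{main})
exactly when $f(0)=0$. The linearized equations about it do not involve $Y_3$,
$Y_4$, or the terms of $f$ beyond second order. Modulo the Euler and Pontryagin
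densities, the remaining terms are $c_1R+c_2R^2+c_3C_{abcd}C^{abcd}$, with $C$
the Weyl tensor. For $c_1\ne0$ their spectrum is the massless graviton, together
with a massive scalar if $c_2\ne0$ and a massive spin two ghost if $c_3\ne0$
\cite{stelle}. Hence (b1) holds whenever $f(0)=c_2=c_3=0$ and $c_1\ne0$, which
leaves an infinite dimensional family.

The Gauss law is much stronger. The following elementary converse of the usual
derivation of the Hamiltonian constraint is in the spirit of \cite{hkt}. We
include it to complete the comparison with \cite{dad}, and claim no priority for
it.

\stat{Proposition 2}{A universal law of any finite order obeys (b2) if and only
if it is a constant combination of $G^{ab}$ and $g^{ab}$.}

\pf These combinations obey (b2) by the Gauss equation. Conversely, let $E$
obey (b2) and have order at most $r$, where $r\ge3$. Vary the metric by
$\delta g=t^rh$. On $t=0$ we have $\delta\Gamma=0$ and
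$\delta E^{ab}=A^{ab}:=r!\,\partial_r(dt,h)E^{ab}$. The proof of the first
identity in (\ref{two}) applies at any order and gives $A^{tb}=0$. By (b2),
$\delta E^{tt}=O(t^{r-1})$, so $\partial_t\delta E^{tt}=0$ on $t=0$. The
variation of $\nabla_aE^{at}=0$ therefore reduces to $\Gamma^t_{ab}A^{ab}=0$.

At a given point, the tensor $A$ depends on the function $t$ only through $dt$.
On the other hand $\Gamma^t_{ab}=-\nabla_a\nabla_bt$ can be chosen freely by
changing $t$ at second order. So $A=0$ for every timelike $dt$, and hence for
every covector. Thus $E$ has order at most $r-1$. Descending to order two, we
conclude by Section II\,D. \fin

The results can be collected as follows. \\

1. In four dimensions, universal linkage implies an action principle for every
law of order at most four, and this fails at order five. \\

2. Fourth order gravity is larger than $f({\rm Riemann})$ gravity by exactly
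two couplings, $Y_3$ and $Y_4$. This has no analogue at third order, where a
curvature Lagrangian always suffices \cite{nn3}. Both couplings preserve
parity. They leave the flat space propagator unchanged, and first enter the
field equations at quadratic and cubic order in the field respectively. \\

3. The uniqueness of Einstein gravity proposed in \cite{dad} holds, at every
finite order, when long range is read as the Gauss law (b2). It fails when long
range is read only as a massless propagator, and through fourth order all the
alternatives lie in the family (\ref{main}). \\

We have treated only the metric field in four dimensions. The fourth order
problem in higher dimensions is not settled here, because Lemmas 1, 2, 4 and 5
use the dimension. Nor do our results bear on the dualities between forces
suggested in \cite{dad}.

\end{document}
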